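\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sj}{\mathsf j}
\newcommand{\sa}{\mathsf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\cC}{\mathcal C}
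\newcommand{\cL}{\mathcal L}
\newcommand{\tA}{\widetilde A}
\newcommand{\tR}{\widetilde R}
\newcommand{\tp}{\widetilde{\mathfrak p}}
\newcommand{\eqk}{=_{\Bbbk^{\times}}}

\begin{document}

\title[Ramification of reflection Hopf algebras]
{Ramification indices and the Steinberg--Stanley formulas
for reflection Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach ramification indices to every action of a reflection Hopf
algebra on a noetherian Artin-Schelter regular domain. We prove that
the discriminant is squarefree, and that the Jacobian, the reflection
arrangement and all basic relative invariants have the multiplicities
predicted by the theorems of Steinberg and Stanley. In characteristic
zero it follows that the Hopf algebra and its action are determined
by the fixed subring.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
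\label{sec0}

Let $W$ be a finite complex reflection group acting on a polynomial
ring. For each reflecting hyperplane $U$, let $\alpha_U$ be a linear
form defining $U$ and let $m_U$ be the order of its pointwise
stabilizer. By theorems of Steinberg \cite{Ste} and Stanley \cite{Sta},
every module of relative invariants is generated by a product
$\prod_U\alpha_U^{n_U}$ with $0\le n_U<m_U$, and the reflection
arrangement, the Jacobian and the discriminant are
\begin{equation}
\label{E0.0.1}\tag{E0.0.1}
\sa=\prod_U\alpha_U,\qquad \sj=\prod_U\alpha_U^{m_U-1},\qquad
\delta=\prod_U\alpha_U^{m_U}.
\end{equation}
In the ring of invariants $\delta$ is squarefree, with one prime factor
for each orbit of hyperplanes. The aim of this paper is to establish
these multiplicities for all reflection Hopf algebras.

The base field $\Bbbk$ is algebraically closed, of any characteristic.
The following hypotheses are those of Kirkman and Zhang
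\cite[Hypotheses 0.1]{KZ}, with the trivial action excluded. They are
in force in Sections \ref{sec0}--\ref{sec4}.

\begin{hypothesis}
\label{hyp}
\leavevmode
\begin{enumerate}
\item[(a)] $A$ is a noetherian connected graded Artin-Schelter (AS)
regular domain.
\item[(b)] $H$ is a semisimple Hopf algebra.
\item[(c)] $A$ is a graded left $H$-module algebra, and the action is
inner faithful.
\item[(d)] The fixed subring $R:=A^H$ is AS regular, and $R\ne A$.
\end{enumerate}
\end{hypothesis}

Let $G$ be the group of algebra maps $H\to\Bbbk$, and let
$\hdet\in G$ be the homological determinant. For $g\in G$ put
$$A_g=\{x\in A\mid h\cdot x=g(h)x\ \text{ for all } h\in H\}.$$
Every nonzero $A_g$ has the form $f_gR=Rf_g$ with $f_g$ homogeneous
\cite[Lemma 1.5]{KZ}. The main theorem of Kirkman and Zhang
\cite[Theorem 0.2]{KZ} says that the \emph{Jacobian}
$\sj:=f_{\hdet^{-1}}$ and the \emph{reflection arrangement}
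$\sa:=f_{\hdet}$ exist, and that $\sa\sj\eqk\sj\sa$, where $\eqk$ means
equality up to a nonzero scalar. The normal element $\delta:=\sa\sj$ of
$R$ is the \emph{discriminant}. They also show that $\sa$ divides $\sj$.
For commutative $H$, in characteristic zero and with $A$ generated in
degree one, they write $\sa$ and $\sj$ as products of linear forms
\cite[Theorems 0.5 and 0.6]{KZ}. They ask whether $R/\delta R$ is always
semiprime \cite[Remark 3.6(2)]{KZ}.

The later work on these elements that we know of concerns special
classes of actions. Zhu \cite{Zhu} expressed the trace discriminant of
$A$ over $R$ as a power of $\sj$ when $R$ is central. For recent results
on commutative $H$ see \cite{BR,Cr}, and for certain group actions see
\cite{HY}. Our main result needs nothing beyond Hypotheses \ref{hyp}.
In particular, $A$ is not assumed to be PI, Auslander regular,
Cohen-Macaulay, or generated in degree one.

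\begin{theorem}
\label{thmA}
Let $\fp_1,\dots,\fp_r$ be the primes of $R$ minimal over $\delta$, and
let $F_i$ be the Goldie quotient ring of $R/\fp_i$.
\begin{enumerate}
\item[(1)] The discriminant is squarefree:
$\delta R=\fp_1\cap\dots\cap\fp_r$.
\item[(2)] The $H$-stable $(A,F_i)$-subbimodules of $A\otimes_RF_i$ form
a chain, of some finite length $m_i\ge2$. Let
$A=L_i^{(0)}\supsetneq L_i^{(1)}\supsetneq\dots\supsetneq L_i^{(m_i)}$
be their preimages in $A$. Then
\begin{equation}
\label{E0.2.1}\tag{E0.2.1}
A\sa=\bigcap_iL_i^{(1)},\qquad A\sj=\bigcap_iL_i^{(m_i-1)},\qquad
A\delta=\bigcap_iL_i^{(m_i)}.
\end{equation}
\item[(3)] For every $g\in G$ we have $A_g\neq0$, and there are unique
integers $n_i(g)$ with $0\le n_i(g)<m_i$ such that
$Af_g=\bigcap_iL_i^{(n_i(g))}$.
\item[(4)] The rule $\fp_{g(i)}=f_g\fp_if_g^{-1}$ defines an action of
$G$ on $\{1,\dots,r\}$ that preserves the $m_i$. The map
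$g\mapsto(n_i(g))_i$ is injective, and
$$n_i(gg')\equiv n_{g'(i)}(g)+n_i(g')\pmod{m_i}.$$
\end{enumerate}
\end{theorem}

We call the $m_i$ the \emph{ramification indices}. In the classical case
$L_i^{(n)}$ is generated by $\prod\alpha_U^n$, where $U$ runs over one
orbit, and so \eqref{E0.2.1} is \eqref{E0.0.1}. In general the
$L_i^{(n)}$ are only left ideals [Example \ref{exKP}]. They nevertheless
give identities between elements.

\begin{theorem}
\label{thmB}
For each $m\geq2$ the ideal $\bigcap_{m_i=m}\fp_i$ of $R$ is generated
by a homogeneous normal element $\delta_m$, where $\delta_m=1$ if $m$ is
not a ramification index. Up to scalars, the $\delta_m$ commute with one
another and with every $f_g$. Moreover:
\begin{enumerate}
\item[(1)] $\delta\eqk\prod_m\delta_m$, and
$\sa^k\eqk f_{\hdet^k}\prod_m\delta_m^{\lfloor k/m\rfloor}$ for all
$k\ge0$.
\item[(2)] The order of $\hdet$ is
$N=\operatorname{lcm}(m_1,\dots,m_r)$, and
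$$\sa^N\eqk\prod_m\delta_m^{N/m},\qquad
\sj^N\eqk\prod_m\delta_m^{(m-1)N/m}.$$
If $N$ is prime, then $\sj\eqk\sa^{N-1}$.
\item[(3)] The numbers $b_m:=(\deg\delta_m)/m$ are integers, and
$$\deg\sa=\sum_mb_m,\qquad \deg\sj=\sum_m(m-1)b_m.$$
\end{enumerate}
\end{theorem}

Classically, $b_m$ is the number of hyperplanes $U$ with $m_U=m$.

For actions with trivial homological determinant, the smash product
$A\#H$ is the full endomorphism ring of $A$ over $A^H$. This was proved
by Li and Zhu \cite{LZ} for PI algebras in characteristic zero, and by
Sciandra \cite{Sc} in general. For reflection Hopf algebras we obtain
the following counterpart. Recall that in characteristic zero $H$ is
automatically cosemisimple \cite{LR}.

\begin{theorem}
\label{thmC}
\leavevmode
\begin{enumerate}
\item[(1)] The action on $A$ gives an isomorphism
$$A\#H\;\cong\;\{\phi\in\End(A_R)\mid
\phi(A\sa^k)\subseteq A\sa^k\ \text{ for all }k\ge1\}.$$
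\item[(2)] Let $H'$ be a second Hopf algebra acting on $A$ as in
Hypotheses \ref{hyp}, with $A^{H'}=A^H$. Suppose that $H$ and $H'$ are
cosemisimple, or that they have the same reflection arrangement. Then
there is an isomorphism of Hopf algebras $H\cong H'$ that identifies the
two actions.
\end{enumerate}
\end{theorem}

Let $e$ be the idempotent integral of $H$. As in \cite{KZ}, the
\emph{radical ideal} of the action is
$\mathfrak r=A\cap(A\#H)e(A\#H)$, and $\mathfrak R^l(f)$ and
$\mathfrak R^r(f)$ are the sets of lines in $A_1$ spanned by left and
right divisors of $f$. The next result addresses
\cite[Remarks 2.13(1,2) and 3.6(3)]{KZ}.

\begin{theorem}
\label{thmD}
\leavevmode
\begin{enumerate}
\item[(1)] $\mathfrak r$ is the largest two-sided ideal of $A$ contained
in $A\sj$, and also the largest one contained in $\sj A$.
\item[(2)] If $H$ is cosemisimple, the prime radical of $\mathfrak r$ is
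the largest two-sided ideal contained in $A\sa$. In particular,
$A/(\sa)$ is then semiprime whenever $\sa$ is normal.
\item[(3)] If $H$ is cosemisimple and $A$ is Cohen-Macaulay, then
$\mathfrak R^r(\sa)=\mathfrak R^r(\sj)=\mathfrak R^r(\delta)$, and
likewise for $\mathfrak R^l$.
\end{enumerate}
\end{theorem}

Theorem \ref{thmA} works with the analogues of orbits of hyperplanes,
and we make no assertion about factoring $\sj$ into linear forms. One
further part of Stanley's theorem is proved here only in global
dimension at most two [Proposition \ref{dimtwo}].

\begin{question}
\label{que}
Does every tuple $(n_i)$ with $0\le n_i<m_i$ come from an element of
$G$? Equivalently, is $|G|=m_1\cdots m_r$?
\end{question}

The proofs follow a principle familiar for orders over commutative
rings, namely that ramification is read off from hereditary orders in
codimension one; see for instance \cite{RV}. Here there may be no center
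over which to localize. Stafford \cite{Sf} controlled reflexive ideals
by a $K_0$ argument under the Auslander and Cohen-Macaulay conditions.
We use a similar Euler characteristic, but replace those two conditions
by the generic behavior of dualizing complexes, an idea taken from
\cite{YZ}. The resulting localization is modeled on the one used for
unique factorization rings in \cite{CJ}.

Section \ref{sec1} collects background, and Section \ref{sec2}
constructs the localization. Theorems \ref{thmA} and \ref{thmB} are
proved in Section \ref{sec3}, and Theorems \ref{thmC} and \ref{thmD} in
Section \ref{sec4}. Section \ref{sec5} contains examples.

\section{Preliminaries}
\label{sec1}

Modules are left modules unless stated otherwise, and they need not be
graded. The ring $R$ is noetherian, and $A$ is a finitely generated
graded free $R$-module on each side \cite[Lemma 3.3]{KKZ},
\cite[Lemma 3.3]{KZ}. Let $d$ be the global dimension of $R$ and let $Q$
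be its quotient division ring. For a graded prime $\fp$ of $R$, let
$F_\fp$ be the Goldie quotient ring of $R/\fp$.

Put $B=A\#H$. Inside $B$, the subalgebras $R$ and $H$ commute. For
$g\in G$ let $p_g\in H$ be the corresponding primitive central
idempotent, so that $p_g\cdot A=A_g$ and $p_1=e$. For
$\lambda\in\Bbbk^\times$ let $\theta_\lambda$ denote multiplication by
$\lambda^n$ in degree $n$. A subspace of a graded space is graded
exactly when all the $\theta_\lambda$ preserve it.

A \emph{finite bimodule} is a graded bimodule that is finitely generated
on each side. The following lemma is standard.

\begin{lemma}
\label{bimod}
Let $T=R/\fp$ for a graded prime $\fp$, possibly zero, let $F=F_\fp$, and
let $E$ be a finite $T$-bimodule. The left and right torsion submodules
of $E$ coincide, and they are killed on each side by a nonzero graded
ideal of $T$. Moreover
$F\otimes_TE\cong F\otimes_TE\otimes_TF\cong E\otimes_TF$ via the
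natural maps.
\end{lemma}

\begin{proof}
The left torsion submodule $E'$ is a graded subbimodule. One regular
element kills a finite set of right generators of $E'$. Hence the left
annihilator of $E'$ is a nonzero graded ideal, and
$\GKdim E'<\GKdim T$. The GK dimension of $E'$ on either side is
determined by its Hilbert series, so $E'$ is right torsion. The first
assertion follows by symmetry. A regular element of $T$ therefore acts
injectively from the left on $E\otimes_TF$. This is a right $F$-module
of finite length, so the action is bijective. Together with the
symmetric statement, this gives the isomorphisms.
\end{proof}

We use the following facts on local duality; see
\cite[Sections 4--6]{VdB} and \cite[Theorem 4.16 and Corollary 4.17]{YZ}.
The bimodule $\omega_R={\rm H}^d_\fm(R)^*$ is a shift of $R$, twisted on
one side by a graded automorphism, and similarly for $\omega_A$. For a
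finite $R$-bimodule $M$ there are bimodule isomorphisms
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\Ext^i_R(M,\omega_R)\cong{\rm H}^{d-i}_\fm(M)^*
\cong\Ext^i_{R^{op}}(M,\omega_R),
\end{equation}
so these are finite bimodules. If $T$ is a graded factor ring of $R$,
then $D_T={\rm R}\Gamma_\fm(T)^*$ is a dualizing complex of
$T$-bimodules; in particular $\RHom_T(D_T,D_T)\cong T$. Finally, $A$ has
global dimension $d$, and
\begin{equation}
\label{E1.1.2}\tag{E1.1.2}
\omega_A\cong\Hom_R(A,\omega_R),\qquad
\omega_A\cong\Hom_{R^{op}}(A,\omega_R)
\end{equation}
as $(A,R)$-bimodules and as $(R,A)$-bimodules respectively.

Put $A^\vee=\Hom_{R^{op}}(A,R)$. It is an $(R,A)$-bimodule, with
$(\psi x)(y)=\psi(xy)$, and it is a finite $R$-bimodule by
\eqref{E1.1.1}. Define $\tau\in A^\vee$ by
$$p_{\hdet^{-1}}\cdot x=\sj\,\tau(x)\qquad(x\in A).$$
For central $R$, the Frobenius property expressed by the next lemma was
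used in \cite{Zhu}.

\begin{lemma}
\label{frob}
The right $A$-module $A^\vee$ is free with basis $\tau$. Also
$\deg\sj>0$.
\end{lemma}

\begin{proof}
By \eqref{E1.1.2}, $A^\vee$ is graded free of rank one over $A$, so any
nonzero element of lowest degree is a basis. By
\cite[Corollary 2.5(2)]{KZ}, $\deg\sj$ is the degree of the polynomial
$h_A(t)/h_R(t)$, where $h$ denotes Hilbert series. This is the largest
degree in a homogeneous basis of $A_R$, and it is positive because
$A\neq R$. So the lowest degree in $A^\vee$ is $-\deg\sj=\deg\tau$.
\end{proof}

Let $M$ be a finitely generated graded torsion $A$-module. A finite free
resolution gives $h_M(t)=q(t)h_A(t)$ with $q\in\mathbb Z[t^{\pm1}]$ and
$q(1)=0$. Put $\mult M=-q'(1)$. This integer is additive and unchanged by
shifts, and $\mult(A/Ax)=\deg x$ for homogeneous $x\ne0$. Since GK
dimension is the order of the pole of the Hilbert series at $t=1$
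\cite[Corollary 2.2]{StZ}, we have $\mult M\ge0$, with equality exactly
when $\GKdim M\le\GKdim A-2$. Here $\GKdim 0=-\infty$.

A noetherian prime ring is \emph{bounded} if each essential one-sided
ideal contains a nonzero ideal. A \emph{maximal invertible ideal} is an
ideal maximal among the proper invertible ideals.

\begin{lemma}
\label{hnp}
Let $\Lambda$ be a bounded hereditary noetherian prime ring that is not
artinian.
\begin{enumerate}
\item[(1)] Finitely generated torsion $\Lambda$-modules have finite
length.
\item[(2)] The invertible ideals form a free commutative monoid on the
maximal invertible ideals. The latter are pairwise comaximal, and each
is a finite intersection of maximal ideals. Every simple module is
killed by exactly one of them.
\item[(3)] If $J$ is a maximal invertible ideal, then $J\otimes_\Lambda-$
permutes the simple $\Lambda/J$-modules in a single cycle and fixes all
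other simple modules.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) see \cite{ER} and \cite[Chapter 5]{MR}. The last
assertion in (2) uses Lenagan's theorem \cite{Le} that every nonzero
ideal of $\Lambda$ contains an invertible ideal.

Part (3) is also known, and we recall the argument. If $S$ is simple and
$JS\ne0$, then $J\otimes S\to S$ is an isomorphism. In general the
annihilator of $J\otimes S$ is the conjugate by $J$ of the annihilator
of $S$. Suppose that the maximal ideals over $J$ split into two nonempty
sets stable under this conjugation, with intersections $I$ and $I'$.
Then $J=JI+JI'=IJ+JI'\subseteq II'\subseteq J$, and in the same way
$I'I=J$. So $I$ is invertible, contrary to the maximality of $J$.
\end{proof}

In a left and right principal ideal domain every nonzero ideal is
invertible, and is uniquely a product of commuting maximal ideals.

\section{Localization in codimension one}
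\label{sec2}

For a graded prime $\fp$ of $R$ put $E^i_\fp=\Ext^i_R(R/\fp,\omega_R)$.
By \eqref{E1.1.1} these are finite $R/\fp$-bimodules, namely the
cohomology modules of $D_{R/\fp}$.

\begin{definition}
\label{defdiv}
A graded prime $\fp$ is \emph{divisorial} if $E^1_\fp$ is not torsion
over $R/\fp$. Let $X$ be the set of divisorial primes. Let $\cC$ be the
set of nonzero elements of $R$, homogeneous or not, that are regular
modulo every $\fp\in X$.
\end{definition}

Divisorial primes are nonzero. By \eqref{E1.1.1} and Lemma \ref{bimod}
the definition is left-right symmetric, so the results of this section
hold on both sides. We write $\ell$ for length over $F_\fp$.

\begin{lemma}
\label{tor}
Let $\fp\in X$ and $F=F_\fp$, and let $M$ be a finitely generated
$R$-module.
\begin{enumerate}
\item[(1)] $\Tor_i^R(F,M)=0$ for $i\ge2$, and
$$\ell(F\otimes_RM)-\ell(\Tor_1^R(F,M))=\ell(F)\,\rk M.$$
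\item[(2)] If $F\otimes_RM=0$, the same holds for every subquotient of
$M$.
\item[(3)] If $M$ is torsion and $F\otimes_RM\ne0$, then
$\omega_R\otimes_RM$ contains a copy of a nonzero left ideal of $R/\fp$.
For a given $M$ this happens for only finitely many $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=R/\fp$ and $D=D_T$. By Lemma \ref{bimod}, the complexes
$F\otimes_TD$ and $D\otimes_TF$ are both quasi-isomorphic to
$D':=F\otimes_TD\otimes_TF$. Since $F$ is flat over $T$ and $D$ has
bounded, finitely generated cohomology,
$$F\cong\RHom_T(D,D)\otimes_TF\cong\RHom_T(D,D\otimes_TF)
\cong\RHom_F(D',D').$$
Over the simple artinian ring $F$, every complex is the sum of its
shifted cohomology modules, and there are nonzero maps between any two
nonzero modules. So $D'$ has cohomology in only one degree. As $\fp$ is
divisorial, $F\otimes_TE^q_\fp=0$ for $q\ne1$.

A finite free resolution of $_RT$ gives a spectral sequence
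$$\Tor_i^R(E^q_\fp,M)\Longrightarrow\Ext_R^{q-i}(T,\omega_R\otimes_RM).$$
It is natural in $_RT$, so right multiplication on $T$ makes it a
spectral sequence of left $T$-modules. After applying $F\otimes_T-$ it
collapses to
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\Tor_i^R(F\otimes_TE^1_\fp,M)\cong
F\otimes_T\Ext_R^{1-i}(T,\omega_R\otimes_RM).
\end{equation}
By Lemma \ref{bimod}, $F\otimes_TE^1_\fp$ is a nonzero right $F$-module.
Hence the left side of \eqref{E2.2.1} vanishes exactly when
$\Tor_i^R(F,M)$ does.

(1) The vanishing follows from \eqref{E2.2.1}. The module $M$ has a
finite free resolution: homogenize a presentation of $M$, resolve over
the connected graded ring $R[t]$, and set $t=1$. The formula is the Euler
characteristic of this resolution tensored with $F$.

(2) For a submodule $M'$ we have $F\otimes_RM/M'=0$. Since ranks are
nonnegative, (1) forces $\Tor_1^R(F,M/M')=0$. Hence $F\otimes_RM'=0$.

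(3) By (1), $\Tor_1^R(F,M)\ne0$. By \eqref{E2.2.1}, the submodule of
$\omega_R\otimes_RM$ killed by $\fp$ is not torsion over $T$, so it
contains a copy of a nonzero left ideal of $T$. Thus $\fp$ is one of the
finitely many associated primes of the noetherian module
$\omega_R\otimes_RM$.
\end{proof}

\begin{proposition}
\label{pid}
\leavevmode
\begin{enumerate}
\item[(1)] $\cC$ is an Ore set. A finitely generated torsion $R$-module
$M$ is $\cC$-torsion if and only if $F_\fp\otimes_RM=0$ for all
$\fp\in X$.
\item[(2)] $\tR:=R\cC^{-1}$ is a left and right principal ideal domain.
Its nonzero prime ideals are the ideals $\tp:=\fp\tR=\tR\fp$ for
$\fp\in X$, and $\tR/\tp=F_\fp$. Every finitely generated torsion
$\tR$-module has nonzero annihilator.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a finitely generated torsion module $M$ \emph{negligible} if
$F_\fp\otimes_RM=0$ for all $\fp\in X$. This property passes to
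subquotients by Lemma \ref{tor}(2), and $R/Rc$ is negligible if and only
if $c\in\cC$. We claim that every nonzero left ideal $L$ of $R$ contains
an element $x$ such that $L/Rx$ is negligible.

If $R_{\geq1}\in X$, then $d=1$ and $R$ is a polynomial ring in one
variable, so the claim is clear. Assume that $R_{\geq1}\notin X$. Choose
$0\ne x_0\in L$, and let $u$ be its homogeneous component of lowest
degree, say $n$. By Lemma \ref{tor}(3), $u$ is regular modulo all
$\fp\in X$ outside a finite set $Y$. Every $x\in x_0+R_{>n}L$ has lowest
component $u$, so it is regular modulo the same graded primes. By Lemma
\ref{tor}(2), $F_\fp\otimes_RL/Rx=0$ for $\fp\notin Y$.

Now let $\fp\in Y$. We have $\Tor_1^R(F_\fp,L)=\Tor_2^R(F_\fp,R/L)=0$, so
Lemma \ref{tor}(1) lets us identify $F_\fp\otimes_RL$ with $F_\fp$. The
image of $R_{>n}L$ is an $R$-submodule that spans $F_\fp$, because
$\fp\ne R_{\ge1}$. Clearing denominators, we find $y_\fp\in R_{>n}L$
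whose image is a unit. If one of $\alpha,\beta\in F_\fp$ is a unit, then
so is $\alpha+\lambda\beta$ for all but finitely many $\lambda\in\Bbbk$,
since an endomorphism of a module of finite length has finitely many
eigenvalues. Choosing the scalars one at a time, we obtain an element
$x=x_0+\sum_{\fp\in Y}\lambda_\fp y_\fp$ that generates
$F_\fp\otimes_RL$ for every $\fp\in Y$. This proves the claim.

(1) Apply the claim to the annihilator $L$ of an element of a negligible
module. Then $R/Rx$ is negligible, so $x\in L\cap\cC$. Thus every element
of a negligible module is killed by an element of $\cC$. For the modules
$R/Rc$ with $c\in\cC$, this is the Ore condition. Conversely, a
finitely generated $\cC$-torsion module is a quotient of a sum of such
modules, so it is negligible.

(2) The claim gives $\tR L=\tR x$, so $\tR$ is a principal ideal domain.
For $\fp\in X$ the ideal $\tp$ is a nonzero prime, and $\tR/\tp$ is an
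artinian localization of $R/\fp$, hence is $F_\fp$. If $S$ is a simple
torsion $\tR$-module, then $F_\fp\otimes_{\tR}S\ne0$ for some $\fp\in X$
by (1), and so $\tp S=0$. The remaining assertions follow, since finitely
generated torsion $\tR$-modules have finite length.
\end{proof}

The next lemma lets us return from $\tR$ to $R$.

\begin{lemma}
\label{descent}
Let $P$ be a free $R$-module and let $x\in\tR\otimes_RP$. If
$\fb x\subseteq P$ for some nonzero graded ideal $\fb$ of $R$, then
$x\in P$.
\end{lemma}

\begin{proof}
We may take $P=R$. If the lemma fails, let $\fq\ne0$ be maximal among the
graded ideals that kill a nonzero element of $\tR/R$, and let $y$ be such
an element. Then $\fq$ is prime. The submodule of $Q/R$ killed by $\fq$
is $\Ext^1_R(R/\fq,R)$, which is isomorphic to $E^1_\fq$ as a left
module. By Lemma \ref{bimod}, its $R/\fq$-torsion submodule is killed by
a graded ideal strictly larger than $\fq$. So $y$ is not torsion over
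$R/\fq$, and therefore $\fq\in X$. But $y$ is killed by an element of
$\cC$, and this element is regular modulo $\fq$, a contradiction.
\end{proof}

\begin{proposition}
\label{order}
The set $\cC$ is Ore in $A$ and in $B$. The ring $\tA:=A\cC^{-1}$ is an
$H$-module algebra with fixed subring $\tR$. The ring
$\Lambda:=B\cC^{-1}=\tA\#H$ is a bounded hereditary noetherian prime
ring, and it is not artinian.
\end{proposition}

\begin{proof}
\emph{The Ore condition.} Let $c\in\cC$. The $R$-module
$A/Ac=A\otimes_RR/Rc$ has rank zero, and we must show that it is
$\cC$-torsion. If it is not, then by Proposition \ref{pid}(1) and Lemma
\ref{tor}(3) it has a nonzero element $x$ killed by a nonzero graded
ideal $\fb$. Consider the left $R$-linear map
$$A^\vee/A^\vee\fb\longrightarrow R/Rc,\qquad
\psi\longmapsto(\psi\otimes1)(x).$$
It is nonzero because $A_R$ is free. Its source is a finite bimodule that
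is right torsion, so by Lemma \ref{bimod} its image is killed by a
nonzero graded ideal. As $R/Rc\cong Rc^{-1}/R\subseteq\tR/R$, this
contradicts Lemma \ref{descent}. The right Ore condition is symmetric.

Since $R$ commutes with $H$ and $B=AH=HA$, the set $\cC$ is also Ore in
$B$. The formula $h\cdot(xc^{-1})=(h\cdot x)c^{-1}$ extends the action to
$\tA$, and $\Lambda=\tA\#H$. The rank argument alone shows that
$R\setminus\{0\}$ is Ore in $A$ and $B$. Hence the artinian ring
$Q\otimes_RB$ is the classical quotient ring $Q(\Lambda)$ of $\Lambda$.

\emph{Heredity.} Let $M$ be a finitely generated $A$-module. By
\eqref{E1.1.2} and adjunction,
$$\Ext^i_A(M,A)\cong\Ext_A^i(\omega_A\otimes_AM,\omega_A)
\cong\Ext^i_R(\omega_R^{-1}\otimes_R\omega_A\otimes_AM,R)$$
as right $R$-modules. For $i\ge2$ the last module is $\cC$-torsion,
because $\tR$ is hereditary. So $\Ext^i_{\tA}(\tA\otimes_AM,\tA)=0$ for
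$i\ge2$. As $\tA$ is noetherian of finite global dimension, it is
hereditary. Since $H$ is semisimple, $\Lambda$ is hereditary too
\cite{LL}.

\emph{Primeness.} The normal element $\delta$ has positive degree, so
$\delta^{-1}\notin\tR$ by Lemma \ref{descent}. Thus
$e\Lambda e\cong\tR$ is not artinian, and neither is $\Lambda$. A
hereditary noetherian ring is a product of prime rings and an artinian
ring \cite[Theorem 5.4.6]{MR}. It therefore suffices to show that every
central idempotent $z\in\Lambda$ is trivial.

There are finitely many central idempotents and $\Bbbk^\times$ is
divisible, so all $\theta_\lambda$ fix $z$. Hence
$\{x\in R\mid xz\in B\}$ is a nonzero graded ideal. By Lemma
\ref{descent}, $z\in B$, and then $z\in B_0=H$. We finish as in the PI
case treated in \cite{LZ}. Replacing $z$ by $1-z$ if necessary, assume
that $z$ kills the trivial $H$-module. If $z$ kills an $H$-module $V$,
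then, being central in $B$, it kills $B\otimes_HV=A\otimes V$. So $z$
kills $\bigoplus_{n\ge0}A^{\otimes n}$. The annihilator of this module is
a Hopf ideal \cite{PQ}, and inner faithfulness gives $z=0$.

\emph{Boundedness.} If $L$ is an essential left ideal of $\Lambda$, then
$\Lambda/L$ is a finitely generated torsion $\tR$-module. By Proposition
\ref{pid}(2) its annihilator is nonzero. The same holds on the right.
\end{proof}

\section{The Jacobian, the reflection arrangement and the discriminant}
\label{sec3}

We identify $\Lambda e$ with $\tA$ and $e\Lambda e$ with $\tR$. Since
$\Lambda$ is prime, it acts faithfully on $\tA=A\otimes_R\tR$. Hence $B$
acts faithfully on $A$, and $A_g\ne0$ for all $g\in G$.

Let $\cL$ be the set of nonzero $(\Lambda,\tR)$-subbimodules of $\tA$,
that is, of nonzero $H$-stable left ideals $L$ with $L\tR=L$. Let
$\mathbb N^{(X)}$ be the set of finitely supported functions
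$X\to\mathbb N$, ordered pointwise, and let $[\fp]$ be the indicator
function of $\fp$.

\begin{proposition}
\label{lattice}
\leavevmode
\begin{enumerate}
\item[(1)] The maximal invertible ideals of $\Lambda$ can be indexed as
$J_\fp$, $\fp\in X$, so that $eJ_\fp e=\tp$. Exactly one simple
$\Lambda/J_\fp$-module $S_\fp$ has $eS_\fp\ne0$.
\item[(2)] The map
$\bn\mapsto L(\bn):=\big(\prod_\fp J_\fp^{n_\fp}\big)e$ is an
anti-isomorphism of ordered sets $\mathbb N^{(X)}\to\cL$.
\item[(3)] Let $m_\fp$ be the number of simple $\Lambda/J_\fp$-modules.
Then $L(\bn)\fp=L(\bn+m_\fp[\fp])$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $J$ be a maximal invertible ideal, and let $\Lambda/J$ have $m$
simple modules. If $e\in J$, then $\Lambda e\Lambda\subseteq J^k$ for all
$k$. This is impossible, since $\Lambda/\Lambda e\Lambda$ has finite
length. So some simple $\Lambda/J$-module $S$ has $eS\neq0$. By Lemma
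\ref{hnp}(3) the others are $S_k=J^k\otimes S$ for $0<k<m$.

Suppose that $eS_k\ne0$ for such a $k$, and put $\bar\Lambda=\Lambda/J^m$.
Then $eS$ and $eS_k$ are nonisomorphic simple modules over
$e\bar\Lambda e$. This ring is a proper factor of $\tR$, so it is a
product of rings $\tR/\tp^{\,n}$, each having one simple module. Hence
there are idempotents $e_1,e_2\in e\bar\Lambda e$ with $e_1S\ne0$,
$e_2S_k\ne0$ and $e_2\bar\Lambda e_1=0$. Now $(\Lambda/J)e_1$ maps onto
$S$, so $(J^k/J^{k+1})e_1\cong J^k\otimes(\Lambda/J)e_1$ maps onto $S_k$.
Thus $S_k$ is a composition factor of $\bar\Lambda e_1$, which
contradicts $e_2\bar\Lambda e_1=0$.

It follows that the image of $e$ lies in a single simple factor of
$\Lambda/J$. Therefore $\tA/Je=(\Lambda/J)e$ is a simple
$(\Lambda,\tR)$-bimodule, it is a sum of copies of $S$, and $eJe$ is a
maximal ideal of $\tR$. The map $J\mapsto eJe$ is injective by
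comaximality. It is surjective because every simple $e\Lambda e$-module
has the form $eS'$ for a simple $\Lambda$-module $S'$.

(2) Let $t_\fp>0$ be the length of $\tA/J_\fp e$. Filter $\tA/L(\bn)$ by
multiplying by one maximal invertible ideal at a time. By Lemma
\ref{hnp}(3), exactly $t_\fp n_\fp$ of its composition factors are killed
by $J_\fp$. Hence $L(\bn)\subseteq L(\bn')$ if and only if $\bn\ge\bn'$.

Let $L\in\cL$. Then $\tA/L$ is torsion, so it has finite length, and
there is a maximal $\bn$ with $L\subseteq L(\bn)$. The bimodule
$L'=\big(\prod J_\fp^{-n_\fp}\big)L$ belongs to $\cL$ and lies in no
$J_\fp e$. Since $\tA/J_\fp e$ is a simple bimodule, $L'+J_\fp e=\tA$ for
all $\fp$. By Lemma \ref{hnp}(2), $\tA/L'$ has no simple quotient. So
$L'=\tA$ and $L=L(\bn)$.

(3) Put $J=J_\fp$ and $m=m_\fp$. For $0<k<m$ the module $J^ke/J^{k+1}e$
is a sum of copies of $S_k$, so it is killed by $e$. Thus
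$eJ^me=eJe=\tp$. If $S'$ is a simple quotient of $J^me$, then
$S'\cong J^{-m}\otimes S'$ is a quotient of $\Lambda e$, and so
$eS'\ne0$. Hence $J^me=\Lambda\, eJ^me=\tA\fp$. This is the case
$\bn=0$, and the general case follows on multiplying by
$\prod J_\fq^{n_\fq}$.
\end{proof}

By part (2), sums and intersections in $\cL$ correspond to pointwise
minima and maxima in $\mathbb N^{(X)}$.

\begin{definition}
\label{defnu}
Let $\Sigma$ be the monoid of nonzero homogeneous elements
$x\in\bigcup_gA_g$ such that $xR=Rx$. Conjugation by $x\in\Sigma$ is a
graded automorphism of $R$, so it preserves $X$, $\cC$ and $\tR$. Thus
$\tA x\in\cL$, and we define the \emph{orders of vanishing}
$\nu(x)=(\nu_\fp(x))_{\fp\in X}$ by $\tA x=L(\nu(x))$.
\end{definition}

The elements of $\Sigma$ are the products $f_gc$, where $c$ is a nonzero
homogeneous normal element of $R$.

\begin{lemma}
\label{val}
Let $x,y\in\Sigma$ and $\fp\in X$.
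\begin{enumerate}
\item[(1)] $Ax=A\cap L(\nu(x))$. Hence $\nu(x)\le\nu(y)$ if and only if
$y\in Ax$, and $\nu(x)=\nu(y)$ if and only if $x\eqk y$.
\item[(2)] If $\fq=y\fp y^{-1}$, then $m_\fq=m_\fp$ and
$\nu_\fp(xy)=\nu_\fq(x)+\nu_\fp(y)$.
\item[(3)] If $y\in R$ and $\tR y=\prod\tp^{\,k_\fp}$, then
$\nu_\fp(y)=m_\fp k_\fp$ and $y\fp y^{-1}=\fp$.
\item[(4)] $\nu_\fp(f_g)<m_\fp$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The finite $R$-bimodule $A/Ax$ is torsion, so it is killed by a
nonzero graded ideal. Apply Lemma \ref{descent} to the free $R$-module
$Ax$.

(2) Let $y\in A_g$. For $h\in H$ and $b\in\tA$ we have
$h\cdot(by)=(\Xi(h)\cdot b)y$, where $\Xi(h)=\sum h_1g(h_2)$ is an
algebra automorphism of $H$. Hence $L\mapsto Ly$ is an order isomorphism
from $\cL$ onto $\{L\in\cL\mid L\subseteq\tA y\}$. Every order
automorphism of $\mathbb N^{(X)}$ comes from a permutation of $X$. So
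there is a permutation $\sigma$ with $L(\bn)y=L(\sigma\bn+\nu(y))$ for
all $\bn$. By Proposition \ref{lattice}(3),
$$L(m_\fq[\fq])\,y=\tA\fq y=\tA y\fp=L(m_\fp[\fp]+\nu(y)).$$
Thus $\sigma(\fq)=\fp$ and $m_\fq=m_\fp$. Now take $\bn=\nu(x)$.

(3) This follows from Proposition \ref{lattice}(3) and the fact that the
ideals of $\tR$ commute.

(4) Otherwise $f_g\in\tA\fp$. Applying $p_g$ gives $f_g\in f_g\tp$, which
is impossible in a domain.
\end{proof}

\begin{theorem}
\label{orders}
For every $\fp\in X$ we have $\nu_\fp(\sj)=m_\fp-1$. If $m_\fp>1$, then
$\nu_\fp(\sa)=1$ and $\nu_\fp(\delta)=m_\fp$. If $m_\fp=1$, then
$\nu_\fp(\sa)=\nu_\fp(\delta)=0$.
\end{theorem}

\begin{proof}
Extend $\tau$ to a right $\tR$-linear map $\tA\to\tR$, and put
$L=L(\nu(\sj)+[\fp])$. Since $L$ is $H$-stable,
$\sj\,\tau(L)=L\cap\sj\tR$. So $\tau(L)$ is a two-sided ideal of $\tR$.
It is proper because $\sj\notin L$. It contains $\tp$ because
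$\sj\tp\subseteq L(\nu(\sj)+m_\fp[\fp])\subseteq L$. Hence $\tau(L)=\tp$.

Now $L$ is a left ideal and $A^\vee=\tau A$ by Lemma \ref{frob}. It
follows that every element of $A^\vee$ maps $L$ into $\tp$. As $A_R$ is
free, this gives $L\subseteq A\tp=L(m_\fp[\fp])$, that is,
$\nu_\fp(\sj)+1\ge m_\fp$. The reverse inequality is Lemma \ref{val}(4).

Put $\fq=\sj\fp\sj^{-1}$. By Lemma \ref{val}(2,3), the number
$\nu_\fp(\delta)=\nu_\fq(\sa)+m_\fp-1$ is divisible by $m_\fp=m_\fq$.
Since $0\le\nu_\fq(\sa)<m_\fq$, we get $\nu_\fq(\sa)=1$ if $m_\fq>1$, and
$\nu_\fq(\sa)=0$ otherwise. As $\fp$ runs over $X$, so does $\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) By Theorem \ref{orders} and Lemma \ref{val}(3), only finitely many
$\fp\in X$ have $m_\fp>1$, and $\tR\delta$ is the product of the
corresponding ideals $\tp$. These are distinct maximal ideals, so their
product is their intersection. Lemma \ref{descent} gives
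$$R\delta=R\cap\tR\delta=\bigcap_{m_\fp>1}\fp.$$
The primes on the right are incomparable, so they are
$\fp_1,\dots,\fp_r$.

(2) We have $A\otimes_RF_i=\tA/\tA\fp_i$. Let $M$ be an
$(A,F_i)$-subbimodule. Each element of $\cC$ acts injectively on $M$ from
the left, hence bijectively, since $M$ has finite length over $F_i$. So
$M$ is an $\tA$-submodule. By Proposition \ref{lattice}, the $H$-stable
ones are the images of $L(n[\fp_i])$ for $0\le n\le m_{\fp_i}$. Thus
$m_i=m_{\fp_i}$ and $L_i^{(n)}=A\cap L(n[\fp_i])$. Now \eqref{E0.2.1}
follows from Lemma \ref{val}(1) and Theorem \ref{orders}.

(3) Take $n_i(g)=\nu_{\fp_i}(f_g)$ and use Lemma \ref{val}(1,4). The
integers are unique because $\bigcap_iL_i^{(n_i)}$ localizes to
$L(\sum_in_i[\fp_i])$.

(4) We have $f_gf_{g'}=f_{gg'}c$ with $c\in\Sigma\cap R$. The action and
the congruence therefore come from Lemma \ref{val}(2,3). Injectivity
follows from Lemma \ref{val}(1).
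\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{val}(2,3),
\begin{equation}
\label{E3.4.1}\tag{E3.4.1}
\nu(xy)=\nu(x)+\nu(y)\quad\text{if $y\in R$, or if $\nu_\fp(x)$ depends
only on $m_\fp$.}
\end{equation}
In particular $\nu(\sa^k)=k\nu(\sa)$ and $\nu(\sj^k)=k\nu(\sj)$. Let
$\mathbf u_m$ be the indicator function of $\{\fp_i\mid m_i=m\}$. Write
$\sa^k=f_{\hdet^k}c_k$ with $c_k\in\Sigma\cap R$. By Lemma \ref{val}(3,4)
and division with remainder,
\begin{equation}
\label{E3.4.2}\tag{E3.4.2}
n_i(\hdet^k)\equiv k\pmod{m_i},\qquad
\nu(c_k)=\sum_{m\ge2}m\lfloor k/m\rfloor\,\mathbf u_m.
\end{equation}

We construct $\delta_k\in\Sigma\cap R$ with $\nu(\delta_k)=k\mathbf u_k$
by induction on $k\geq2$. Put
$c'=\prod_{2\le m<k}\delta_m^{\lfloor k/m\rfloor}$. Then
$\nu(c_k)=\nu(c')+k\mathbf u_k$, so $c_k=\delta_kc'$ for some
$\delta_k\in A$ by Lemma \ref{val}(1). Applying $e$ shows that
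$\delta_k\in R$, and $\delta_k$ is homogeneous and normal because $c_k$
and $c'$ are. This completes the induction. As in the proof of Theorem
\ref{thmA}(1), $\delta_mR=\bigcap_{m_i=m}\fp_i$.

For $x\in\Sigma$, \eqref{E3.4.1} gives $\nu(x\delta_m)=\nu(\delta_mx)$, so
$x\delta_m\eqk\delta_mx$. By \eqref{E3.4.2} and Theorem \ref{thmA}(4),
$\hdet^k=1$ if and only if every $m_i$ divides $k$. The two sides of each
identity in (1) and (2) have the same orders of vanishing, so these
identities follow from Lemma \ref{val}(1).

The degree formulas in (3) follow from (2). It remains to show that $m$
divides $\deg\delta_m$. Since $\sa^m\in A\delta_m$, the module
$A/A\delta_m$ has a filtration with factors
$$M_k=(A\sa^k+A\delta_m)/(A\sa^{k+1}+A\delta_m),\qquad 0\le k<m.$$
Right multiplication by $\sa^k$ gives a surjection $M_0\to M_k$. The
localization of $M_k$ is $L(k\mathbf u_m)/L((k+1)\mathbf u_m)$, and
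$$\tA\sa^k\cap L((k+1)\mathbf u_m)=L(k\nu(\sa)+\mathbf u_m)
=L(\mathbf u_m)\sa^k.$$
So the surjection becomes injective after localization. Its kernel is
thus a finitely generated $\cC$-torsion right module over
$R/\delta_mR$. The elements of $\cC$ are regular in this ring, so the
kernel has GK dimension at most $\GKdim A-2$. Hence
$\mult M_k=\mult M_0$ for all $k$, and $\deg\delta_m=m\cdot\mult M_0$.
\end{proof}

The relations $\sj\sa\eqk\sa\sj$ and $\sj\in A\sa$ of \cite{KZ} were not
used above. They follow from Theorem \ref{orders}, Lemma \ref{val}(1) and
\eqref{E3.4.1}. In the same way, if $s=\max_im_i$, then
\begin{equation}
\label{E3.4.3}\tag{E3.4.3}
A\sa^{s-1}\subseteq A\sj\subseteq A\sa,\qquad A\sa^s\subseteq A\delta.
\end{equation}

\begin{proposition}
\label{dimtwo}
A tuple $(n_i)$ with $0\le n_i<m_i$ comes from an element of $G$ if and
only if the left ideal $L=\bigcap_iL_i^{(n_i)}$ is principal. If $d\le2$
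this is always so, and $|G|=m_1\cdots m_r$.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{thmA}(3). The $\theta_\lambda$ fix each
$\tp$, hence each $J_\fp$, so $L$ is graded. If $L$ is principal, then
$L=Ax$, where $x$ spans the lowest component of $L$. So $x\in A_g$ for
some $g$. Moreover $xR\subseteq Ax\cap A_g=Rx$, and comparing Hilbert
series gives $x\in\Sigma$. Write $x=f_gc$. Since $\nu(c)\le\nu(x)$, Lemma
\ref{val}(3) forces $\nu(c)=0$, and so $n_i=n_i(g)$.

If $d=1$, then $A$ is a principal ideal domain. If $d=2$, then
$R_{\ge1}\notin X$, so $\tR R_{\ge1}=\tR$. As $A/L$ embeds in an
$\tR$-module, it has no nonzero finite dimensional graded submodule. By
the Auslander-Buchsbaum formula \cite{Jo}, $L$ is free, necessarily of
rank one.
\end{proof}

\section{The smash product and the radical ideal}
\label{sec4}

We first show that, for cosemisimple $H$, the left ideals $L([\fp])$ can
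be described without reference to $H$.

\begin{lemma}
\label{rad}
Suppose that $H$ is cosemisimple. For $\fp\in X$, the radical of the left
$\tA$-module $\tA/\tA\fp$ is $L([\fp])/\tA\fp$. Consequently the radical
of $\tA/\tA\delta$ is $\tA\sa/\tA\delta$.
\end{lemma}

\begin{proof}
The ideal $I=\tA\cap J_\fp$ of $\tA$ is $H$-stable. The ring $C=\tA/I$
embeds in $\Lambda/J_\fp$, which has finite length over $\tR$, so $C$ is
artinian. Since $J_\fp$ is semiprime, $C$ has no nonzero nilpotent
$H$-stable ideal. Skryabin and Van Oystaeyen \cite[Theorem 0.5]{SV}
proved that the smash product of a noetherian module algebra with this
property by a semisimple Hopf algebra is semiprime. So
$C\#H=\Lambda/I\Lambda$ is semisimple. By the same theorem
$(C\#H)\#H^*$ is semisimple. This is a matrix ring over $C$
\cite[Section 9.4]{Mo}, so $C$ is semisimple.

A power of $I$ kills $\tA/\tA\fp$. Hence the radical of this module is
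$(I+\tA\fp)/\tA\fp$. The ideal $I\Lambda\subseteq J_\fp$ is a finite
intersection of maximal ideals, so it contains a product of distinct
ideals $J_\fq$. Multiplying by $e$ gives
$L(\mathbf w)\subseteq I\subseteq L([\fp])$, where $\mathbf w$ takes only
the values $0$ and $1$. Therefore $I+\tA\fp=L([\fp])$. The last assertion
follows from $\tA/\tA\delta=\bigoplus_i\tA/\tA\fp_i$ and Theorem
\ref{orders}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) The ring $B$ acts faithfully on $A$ and preserves each $A\sa^k$. The
simple artinian ring $Q(\Lambda)$ satisfies $Q(\Lambda)e=A\otimes_RQ$ and
$eQ(\Lambda)e=Q$. Hence it is the full endomorphism ring of the right
$Q$-space $A\otimes_RQ$, and
$$B\subseteq\End(A_R)\subseteq Q(\Lambda)=Q\otimes_RB.$$

Let $\phi\in\End(A_R)$ preserve each $A\sa^k$. Put
$J=J_{\fp_1}\cdots J_{\fp_r}$, so that $\tA\sa^k=J^ke$, and consider the
ideal
$$I=\sum_{k\ge0}J^keJ^{-k}$$
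of $\Lambda$. Then $\phi I\subseteq I$. By Lemma \ref{hnp}(3), every
simple $\Lambda$-module has the form $J^k\otimes S_\fp$, so it is a
quotient of $J^ke=IJ^ke$. Thus $I$ kills no simple module, and
$I=\Lambda$. It follows that $\phi\in\Lambda$.

Finally, $\End(A_R)\cong A\otimes_RA^\vee$ is a finite $R$-bimodule and
$\End(A_R)/B$ is torsion. By Lemma \ref{bimod}, $\fb\phi\subseteq B$ for a
nonzero graded ideal $\fb$. Lemma \ref{descent} gives $\phi\in B$.

(2) The objects $X$, $\cC$ and $\tA$ depend only on the inclusion
$R\subseteq A$. In the cosemisimple case, Lemma \ref{rad} shows that the
same is true of the $L([\fp])$. The primes $\fp_i$ are those with
$L([\fp])\ne\tA\fp$, and $A\sa=A\cap\bigcap_iL([\fp_i])$. So in both
cases $H$ and $H'$ have the same reflection arrangement.

By (1), $A\#H$ and $A\#H'$ are then the same graded subring of
$\End(A_R)$. Taking degree zero parts identifies $H$ with $H'$ as
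algebras of operators on $A$. For $h\in H$ and $x\in A$ we have
$hx=\sum(h_1\cdot x)h_2$ in this subring, which is $A\otimes H$ as a
vector space. As $H$ acts faithfully on $A$, these equations determine
$\Delta(h)$. So the two comultiplications agree, and hence so do the
counits and antipodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The pair $(A^{op},H^{cop})$ also satisfies Hypotheses \ref{hyp}, with the
same spaces $A_g$. It has the same $\sj$, since $\sj$ is the unique $f_g$
of largest degree by Theorem \ref{thmA}, and hence the same $\sa$. The
antipode induces an isomorphism $A^{op}\#H^{cop}\cong B^{op}$ fixing $A$
and $e$, so $\mathfrak r$ is unchanged too. It is therefore enough to
prove each statement on one side.

(1) For $x\in A$ we have $p_{\hdet^{-1}}\cdot(\sj x)=\sj(e\cdot x)$, so $e$
acts on $A$ as $\tau\sj\in A^\vee$. Under the identification
$\End(A_R)=A\otimes_RA^\vee$, the ideal $BeB=AeA$ becomes
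$A\otimes_R\tau\sj A$. Since $A_R$ is free, an endomorphism $\phi$ lies
in it if and only if $\psi\circ\phi\in\tau\sj A$ for all $\psi\in A^\vee$.
If $\phi$ is left multiplication by $x\in A$, then by Lemma \ref{frob}
this condition says that $Ax\subseteq\sj A$.

(2) Let $I$ be the largest ideal in $A\sa$, that is, the annihilator of
$A/A\sa$. By Lemma \ref{rad}, $\tA/\tA\sa$ is a semisimple
$\tA$-module. So its annihilator $\widetilde I$ is semiprime, and the
artinian ring $\tA/\widetilde I$ is semisimple. By Lemma \ref{val}(1) we
have $I=A\cap\widetilde I$, and this ideal is semiprime because $\tA$ is
an Ore localization of the noetherian ring $A$. Induction gives
$I^k\subseteq A\sa^k$. By (1) and \eqref{E3.4.3},
$I^{s-1}\subseteq\mathfrak r\subseteq I$.

(3) Since $\delta\in A\sj\subseteq A\sa$, it suffices to show that
$u\in A_1$ and $\delta\in Au$ imply $\sa\in Au$. Put $M=A/Au$. Then
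$\mult M=1$, and $I^sM=0$ by \eqref{E3.4.3}.

Each $I^kM/I^{k+1}M$ is a quotient of $I^k\otimes_AM/IM$, so its GK
dimension is at most that of $M/IM$ \cite[Proposition 5.6]{KL}. Hence
$\mult(M/IM)\ne0$, and so $\mult(IM)=0$. The Cohen-Macaulay condition
says that the grade of a finitely generated module is its GK
codimension. It gives $\Ext^i_A(IM,A)=0$ for $i=0,1$. The resolution
$0\to A\to A\to M\to0$ then shows that $\Hom_A(IM,M)=0$, so $IM=0$.

Thus $\tA/\tA u$ is a module over $\tA/\widetilde I$, and so it is a
semisimple quotient of $\tA/\tA\delta$. By Lemma \ref{rad},
$\sa\in\tA u$. Also $(I\cap R)\sa\subseteq I\subseteq Au$, and
$I\cap R\neq0$ by Lemma \ref{bimod}. Lemma \ref{descent} gives
$\sa\in Au$.
\end{proof}

\section{Examples}
\label{sec5}

The first example shows that one-sided ideals are unavoidable in Theorem
\ref{thmA}.

\begin{example}
\label{exKP}
Let $\operatorname{char}\Bbbk=0$, and let the Kac-Palyutkin algebra act on
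$A=\Bbbk\langle u,v\rangle/(vu-\sqrt{-1}\,uv)$ as in
\cite[Example 4.2]{KZ}. Then $R=\Bbbk[t_1,t_2]$ with $t_1=u^2+v^2$ and
$t_2=u^2v^2$. The elements $f_g$ are $1$, $uv$, $u^2-v^2$ and
$\sj=\sa=uv(u^2-v^2)$, and
$$\delta\eqk t_2\,(t_1^2-4t_2).$$
So $r=2$ and $m_1=m_2=2$, with $L_1^{(1)}=Auv$ and
$L_2^{(1)}=A(u^2-v^2)$. The second of these is not a two-sided ideal,
since $(u^2-v^2)u=u(u^2+v^2)\notin A(u^2-v^2)$.
\end{example}

The existence and divisibility results of \cite{KZ} remain valid for
certain AS Gorenstein algebras $A$ that are free over $R$
\cite[Hypotheses 3.2 and Theorem 3.8]{KZ}. Theorem \ref{thmA} does not
extend to that setting.

\begin{example}
Let $\operatorname{char}\Bbbk\ne2$, and let the group of order two act on
the Gorenstein domain $A=\Bbbk[t^2,t^3]$ by $t\mapsto-t$. Then
$R=\Bbbk[t^2]$ is regular, $A=R\oplus t^3R$, and $\sj=\sa=t^3$. Here
$\delta=(t^2)^3$ is not squarefree.
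\end{example}

Finally, cosemisimplicity cannot be dropped from Theorems \ref{thmC}(2)
and \ref{thmD}(2), although Theorems \ref{thmA} and \ref{thmB} hold
without it.

\begin{example}
Let $\operatorname{char}\Bbbk=p>2$ and $A=\Bbbk[x,y]$.
\begin{enumerate}
\item[(1)] Each basis $x',y'$ of $A_1$ defines a grading of $A$ by
$(\mathbb Z/p)^2$, and so an action of the dual group algebra. All these
actions have fixed subring $\Bbbk[x^p,y^p]$. Their reflection
arrangements $x'y'$, and the algebras of operators by which they act,
depend on the basis.
\item[(2)] Grade $A$ by $\mathbb Z/p$, with $x$ and $y$ of weights $1$ and
$-1$, and let $C_2$ interchange $x$ and $y$. This is an action of the
semisimple Hopf algebra $(\Bbbk[\mathbb Z/p])^*\#\Bbbk C_2$, with
$R=\Bbbk[xy,x^p+y^p]$. The discriminant $(x^p+y^p)^2-4(xy)^p$ is
irreducible in $R$, in agreement with Theorem \ref{thmA}. However
$\sa=x^p-y^p=(x-y)^p$, so $A/(\sa)$ is not semiprime.
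\end{enumerate}
\end{example}

\end{document}
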